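\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bo}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gH}{\mathrm{gH}}
\newcommand{\gO}{\mathrm{gO}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ht}{\widetilde{H}}

\title[Asymptotics of rational Painlev\'e-IV solutions]{A short proof of the large-degree asymptotics of rational Painlev\'e-IV solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

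\begin{document}

\begin{abstract}
Buckingham and Miller proved that the generalized Hermite and generalized Okamoto rational solutions of the Painlev\'e-IV equation are approximated, for large parameters, by an algebraic function outside a Jordan curve and by a modulated elliptic function on one or five domains inside it. We give a short proof of these theorems, with the same domains and error terms. It treats both families and all types together and involves no Riemann-Hilbert problem. The algebraic approximation comes from an a priori estimate for the differential equation. For the elliptic approximation, we show that oddness of the solution leaves only finitely many possibilities for the monodromy data. This forces the Boutroux conditions wherever the spectral curve is nondegenerate, and a connectedness argument shows where that is the case.
\end{abstract}

\maketitle
\tableofcontents

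\section{Introduction}

\subsection{Overview}
The rational solutions of the Painlev\'e-IV equation
\begin{equation}
u''=\frac{(u')^2}{2u}+\frac32u^3+4xu^2+2(x^2+1-2\Theta_\infty)u-\frac{8\Theta_0^2}{u}
\label{p4}
\end{equation}
are built from either the generalized Hermite (gH) or the generalized Okamoto (gO) polynomials. Their behavior for large parameters was determined by Buckingham and Miller \cite[Theorems 1--4]{BM}. After rescaling, a solution is close to an elliptic function on a curvilinear rectangle and, in the gO case, on four adjoining curvilinear triangles. Outside these it is close to an algebraic function. The proof in \cite{BM} is a steepest-descent analysis of a Riemann-Hilbert problem. It requires the explicit monodromy data, the Stokes graph of the spectral curve in each domain, and contour deformations and parametrices for two exterior problems and seven interior cases.

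We reprove these four theorems, stated below as Theorems~\ref{thm:exterior} and \ref{thm:elliptic}, by one argument for all cases. It has four steps.
\begin{enumerate}
\item The Boutroux conditions have at most one solution, degenerate or not. This is an application of Stokes' Theorem (Section~\ref{sec:Boutroux}).
\item In a natural coordinate, the exterior domain is swept out by straight lines coming in from infinity. On each line, a solution that is close to equilibrium is automatically much closer. This gives the algebraic approximation (Section~\ref{sec:exterior}).
\item Because $u$ is odd, each Wronskian of suitably scaled recessive solutions of the Lax pair takes only finitely many values. A crude WKB estimate, which does not depend on the shape of the Stokes graph, then yields the Boutroux conditions wherever the spectral curve is nondegenerate (Section~\ref{sec:monodromy}).
\item The energy of the solution, regularized at the poles, is uniformly Lipschitz. A degenerate limiting curve that violates the Boutroux conditions must therefore persist all the way to infinity, where step (2) identifies it. This leaves only elliptic behavior in the interior domains (Section~\ref{sec:interior}).
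\end{enumerate}
The shape of the domains is derived from step (1) in Appendix~\ref{app:shape}, so no result of \cite{BM} is assumed. The theorems assert the existence of the phase of the elliptic function without giving its value. The method of \cite{BM} also produces a formula for that phase, and from it the positions of individual poles \cite[Corollaries 2 and 3]{BM}. We do not rederive these.

\subsection{Rational solutions of Painlev\'e-IV}
In each family $\F=\gH,\gO$ there are solutions $u=u_\F^{[j]}(x;m,n)$ of three types, with the following parameters.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Type $j$ & $(\Theta_0,\Theta_\infty)$ for gH & $(\Theta_0,\Theta_\infty)$ for gO & $\kappa_\infty^{[j]}(\rho)$\\
\hline\hline
$1$ & $(-\frac n2,\ 1+m+\frac n2)$ & $(\frac16-\frac n2,\ \frac12+m+\frac n2)$ & $-1-2/\rho$\\
$2$ & $(-\frac m2,\ -\frac m2-n)$ & $(\frac16-\frac m2,\ \frac12-\frac m2-n)$ & $1+2\rho$\\
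$3$ & $(\frac{1+m+n}2,\ \frac{1+n-m}2)$ & $(\frac16+\frac{m+n}2,\ \frac{1+n-m}2)$ & $(1-\rho)/(1+\rho)$\\
\hline
\end{tabular}
\end{center}
We use only the following classical facts \cite{Clarkson,Murata,NY}.
\begin{itemize}
\item For given parameters the rational solution is unique. Since $-u(-x)$ also solves \eqref{p4}, $u$ is odd.
\item The poles of $u$ are simple with residue $\pm1$.
\item As $x\to\infty$, the gH solutions of types $1,2,3$ behave like $2|\Theta_0|/x$, $-2|\Theta_0|/x$, $-2x$ respectively, and the gO solutions behave like $-\frac23x$.
\end{itemize}
Fix a family and a type, and set
\[
T:=|\Theta_0|,\qquad \epsilon:=T^{-1},\qquad \kappa:=-\Theta_\infty/T.
\]
Note that $6T$ and $2T\kappa$ are integers. Throughout, $m,n\to\pm\infty$ (the lower sign for gO only) with $n/m\to\rho\in(0,\infty)$. Then $T\to\infty$ and $\kappa\to\kappa_\infty:=\pm\kappa^{[j]}_\infty(\rho)$, and $\kappa_\infty^2\ne1$.

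\subsection{Scaling formalism}
Let $U(y):=T^{-1/2}u(T^{1/2}y)$. A subscript $\zeta$ stands for $\epsilon\,\dd/\dd y$, which is the derivative in $\zeta$ when $y=y_0+\epsilon\zeta$. Let
\[
P(z)=P(z;y,\kappa,E):=z^4+4yz^3+4(y^2+2\kappa)z^2+2Ez+16.
\]
Define the \emph{energy} $H(y)$, a rational function, by the first of the equations
\begin{equation}
U_\zeta^2=P(U;y,\kappa+\tfrac12\epsilon,H),\qquad U_{\zeta\zeta}=\tfrac12P'(U;y,\kappa+\tfrac12\epsilon,H).
\label{eq:scaled}
\end{equation}
The second is then \eqref{p4}. Freezing the coefficients gives the autonomous model
\begin{equation}
(f')^2=P(f;y,\kappa,E),\qquad f''=\tfrac12P'(f;y,\kappa,E).
\label{eq:model}
\end{equation}
We always assume $\kappa\in\mathbb R\setminus\{-1,1\}$. Then $P$ is not a perfect square, since the only candidate is $(z^2+2yz+4\kappa)^2$. So $P$ has at most one multiple root, of order at most three.

\subsubsection{Equilibrium solutions}
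A constant solution of \eqref{eq:model} is a multiple root $\gamma$ of $P$. It satisfies
\[
Q(\gamma,y;\kappa):=\gamma P'(\gamma)-P(\gamma)=3\gamma^4+8y\gamma^3+4(y^2+2\kappa)\gamma^2-16=0,
\]
and each root of $Q$ arises from exactly one value $E=E_\gamma$. Let $\Y$ be the curve $\{(y,\gamma):Q=0\}$. Its equation can be written as $(2\gamma(y+\gamma))^2=\gamma^4-8\kappa\gamma^2+16$, so $\Y$ is a torus with four punctures. At the punctures $y$ has simple poles, and
\[
\gamma\sim 2/y,\qquad \gamma\sim-2y,\qquad \gamma\sim-2/y,\qquad\text{or}\qquad \gamma\sim-\tfrac23y.
\]
Call the last puncture $\infty_\gO$. Let $\infty_\gH$ be the first, second, or third according as $\kappa<-1$, $|\kappa|<1$, or $\kappa>1$. Write $\gamma=U_{0,\F}(y;\kappa)$ for the branch at $\infty_\F$. It is odd in $y$ and has the same leading term as $U(y)$.

\subsubsection{Nonequilibrium solutions and Boutroux values}
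If $P$ has simple roots, let $f(\zeta)$ be the solution of \eqref{eq:model} with $f(0)=0$ and $f'(0)=4$. It is an elliptic function. Its lattice $\Lambda$ is generated by the periods $Z_{\mathfrak a},Z_{\mathfrak b}$ of $\dd z/\sqrt P$ over a homology basis $\mathfrak a,\mathfrak b$ of the curve $w^2=P(z)$. We have $(f,f')=(0,4)$ exactly on $\Lambda$, and every solution of \eqref{eq:model} is a translate of $f$. Put
\[
\dd h:=\frac{\sqrt{P(z)}}{4z}\,\dd z .
\]
The residues of $\dd h$ are $\pm1$ and $\pm\kappa$, so they are real.

\begin{definition}
We call $E$ a \emph{Boutroux value} for $(y,\kappa)$ if $\re\int\dd h=0$ along every path in $\mathbb C\setminus\{0\}$ that begins and ends at roots of $P$ and meets no root in between.
\end{definition}

This is a closed condition on $(y,\kappa,E)$, because the integrals are continuous in the coefficients. When the roots are simple, it is equivalent to the usual Boutroux conditions
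\begin{equation}
\re\oint_{\mathfrak a}\dd h=\re\oint_{\mathfrak b}\dd h=0.
\label{eq:Boutroux}
\end{equation}

\begin{proposition}
For each $(y,\kappa)$ there is at most one Boutroux value. When it exists we denote it by $E(y;\kappa)$.
\label{prop:unique}
\end{proposition}

Let $K\subset\Y$ be the set where $E_\gamma$ is a Boutroux value, and let $\Gamma$ be its projection to the $y$-plane. On $\Y$ define
\[
\mu^2:=\tfrac12P''(\gamma)=3\gamma^2+4y\gamma+16\gamma^{-2}.
\]

\begin{proposition}
The set $K$ consists of the zeros of the quadratic differential $\mu^2\,\dd y^2$ and the trajectories $\mu^2\,\dd y^2<0$ that issue from them. Each component of $\Y\setminus K$ is mapped conformally onto $\{\re\Phi>0\}$ by a primitive $\Phi$ of $\mu\,\dd y$. Four of these \emph{half-planes} abut each puncture, and consecutive ones are separated by a ray of $K$ running from a zero to the puncture.
\label{prop:halfplanes}
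\end{proposition}

Both propositions are proved in Section~\ref{sec:Boutroux}.

\subsection{Results}

\subsubsection{Related literature}
The gH case of Theorem~\ref{thm:exterior} is due to Buckingham \cite{Buckingham}, and the rest of Theorems~\ref{thm:exterior} and \ref{thm:elliptic} to Buckingham and Miller \cite{BM}. Masoero and Roffelsen characterized the poles of both families by anharmonic oscillators \cite{MR18} and located the roots of the gH polynomials by complex WKB analysis \cite{MR19}. Theirs is the closest precedent for our use of the direct monodromy problem. They work with one particular Stokes complex and obtain quantization conditions for it. We know of no proof other than that of \cite{BM} for the gO family with both indices large.

Several of our ingredients are known.
\begin{itemize}
\item The description of the boundary curves by $\mu^2\,\dd y^2$ comes from \cite[Section 5]{BM}, where the suggestion is credited to G.~Silva. Our proof of Proposition~\ref{prop:halfplanes} is a condensed form of the argument there. The count of trajectories in Appendix~\ref{app:shape} also resembles theirs, with Proposition~\ref{prop:unique} replacing a continuation in $\kappa$.
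\item Proposition~\ref{prop:unique} reflects the convexity in $E$ of a regularized area. Eynard and Oukassi \cite{EO} minimize such an area to construct Boutroux curves. Uniqueness for the Stokes complex of the rectangle is part of \cite{MR19}.
\item Kaneko \cite{Kaneko} showed that the monodromy of symmetric solutions of \eqref{p4} can be computed exactly. Lemma~\ref{lem:finite} is a qualitative statement of this kind.
\item The relation between periods and Wronskians of recessive solutions, in a direction without saddle connections, is that of Gaiotto, Moore, and Neitzke \cite{GMN}.
\item Rescaling, normal families, and first integrals modified at the poles are standard in the value-distribution theory of Painlev\'e transcendents; see Steinmetz \cite{Steinmetz}.
\end{itemize}

\subsubsection{Equilibrium asymptotics}
\begin{definition}
Let $S_\F\subset\Y$ be the union of the four half-planes at $\infty_\F$ and the four open rays between them. The \emph{exterior domain} $\Ext_\F(\kappa)$ is the projection of $S_\F$ to the $y$-plane.
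\end{definition}

\begin{proposition}
The equilibria have eight branch points $\pm A$, $\pm A'$, $\pm B$, $\pm\overline B$, with $A$ real, $A'$ imaginary, and $B$ in the open first quadrant.
\begin{enumerate}
\item $\Ext_\gH$ is the exterior of a Jordan curve made of four analytic arcs joining $\pm B,\pm\overline B$, and $\Ext_\gO$ is the exterior of a Jordan curve made of eight analytic arcs joining all the branch points. The projection $S_\F\to\Ext_\F$ is bijective, so $U_{0,\F}$ is analytic on $\Ext_\F$.
\item The complement of $\Ext_\gH\cup\Gamma$ is the interior $\B_\square$ of $\partial\Ext_\gH$. The complement of $\Ext_\gO\cup\Gamma$ consists of $\B_\square$ and the four curvilinear triangles $\pm\B_\triangleright$, $\pm\B_\triangle$ between the two Jordan curves.
\item For $\pm\kappa>1$, these sets are the dilations by $\sqrt{(1\pm\kappa)/2}$ of the corresponding sets for the parameter $I^\pm(\kappa):=-(\kappa\mp3)/(1\pm\kappa)\in(-1,1)$.
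\end{enumerate}
\label{prop:shape}
\end{proposition}

The proof is in Appendix~\ref{app:shape} and does not depend on Sections~\ref{sec:exterior}--\ref{sec:interior}.

\begin{theorem}[Equilibrium asymptotics; {\cite[Theorems 1 and 2]{BM}}]
For either family and any type,
\[
u_\F^{[j]}(T^{1/2}y_0;m,n)=T^{1/2}\left(U_{0,\F}(y_0;\kappa)+\bo\left(\frac1{T(1+|y_0|)}\right)\right)
\]
uniformly for $y_0$ in any closed, possibly unbounded, subset of $\Ext_\F(\kappa_\infty)$.
\label{thm:exterior}
\end{theorem}

\subsubsection{Nonequilibrium asymptotics}
\begin{theorem}[Elliptic asymptotics; {\cite[Theorems 3 and 4]{BM}}]
Let $\B$ be $\B_\square(\kappa_\infty)$ or, if $\F=\gO$, any of $\B_\square(\kappa_\infty)$, $\pm\B_\triangleright(\kappa_\infty)$, $\pm\B_\triangle(\kappa_\infty)$. On each compact subset of $\B$, the Boutroux value $E(y_0;\kappa)$ exists for large $T$ and gives a quartic with simple roots. Let $f$ be the corresponding elliptic function. For any type there are smooth, nonanalytic functions $\zeta_0=\zeta_0(y_0;m,n)$ such that
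\[
u_\F^{[j]}(T^{1/2}y_0+T^{-1/2}\zeta;m,n)^\chi=T^{\chi/2}\left(f(\zeta-\zeta_0)^\chi+\bo(T^{-1})\right)
\]
uniformly for $y_0$ in compact subsets of $\B$ and bounded $\zeta$. Here $\chi=1$ if $|f(\zeta-\zeta_0)|\le1$, and $\chi=-1$ otherwise.
\label{thm:elliptic}
\end{theorem}

\begin{remark}
These objects are those of \cite{BM}. For $|\kappa|<1$, \cite[Definition 1]{BM} uses the same half-planes, viewed on the quotient of $\Y$ by $(y,\gamma)\mapsto(-y,-\gamma)$. For $|\kappa|>1$ it takes part (3) of Proposition~\ref{prop:shape} as the definition. The constant $E$ used there solves \eqref{eq:Boutroux}, so it equals ours by Proposition~\ref{prop:unique}. Since $\kappa$ varies with $(m,n)$, we take the fixed sets on which the estimates are uniform inside the limiting domains, as in \cite[Corollary 1]{BM}.
\end{remark}

\subsection{Notation}
Constants $C$ and implied constants do not depend on $(m,n)$ unless we say that $T$ is fixed. We write $a\asymp b$ if $a/b$ and $b/a$ are bounded, and $|\cdot|$ for the Euclidean norm. A subscript $T$ indicates dependence on $(m,n)$.

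\section{Boutroux curves and the Riemann surface of the equilibria}
\label{sec:Boutroux}

\subsection{Uniqueness of the Boutroux value}
\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $E$ be a Boutroux value, and let $h(z)$ be the integral of $\dd h$ from any root of $P$. Then $\eta:=\re(h)\,\dd z/\sqrt P$ is a single-valued form away from the roots and the origin, and
\[
\dd\eta=\frac{\overline P}{8\overline z\,|P|}\,\dd\overline z\wedge\dd z .
\]
The coefficient of $\eta$ is bounded near each root, whatever its multiplicity, and is $\bo(\log|z|)$ near $0$. So these points contribute nothing in Stokes' Theorem. At infinity $\sqrt P=z^2+2yz+4\kappa+\bo(z^{-1})$, with $E$ appearing only in the error term. Hence two Boutroux values $E_1,E_2$ give $\eta_1-\eta_2=\bo(|z|^{-2})\,\dd z$, and
\[
\lim_{R\to\infty}\iint_{|z|<R}\frac1{\overline z}\left(\frac{\overline{P_1}}{|P_1|}-\frac{\overline{P_2}}{|P_2|}\right)\dd^2z=0.
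\]
Multiply by the constant $2(E_1-E_2)=(P_1-P_2)/z$ and take the real part:
\[
\iint_{\mathbb C}\frac{|P_1|+|P_2|}{|z|^2}\left(1-\cos\arg\frac{P_1}{P_2}\right)\dd^2z=0.
\]
The integrand is nonnegative, so the rational function $P_1/P_2$ is positive almost everywhere. It is therefore constant, and $P_1=P_2$.
\end{proof}

\subsection{Degenerate Boutroux curves}
We use the Basic Structure Theorem \cite[Chapter III]{Jenkins}, \cite[\S\S10--11]{Strebel}. Consider a meromorphic quadratic differential on a compact surface, with at least one zero and with no simple poles. The closure of a recurrent trajectory has interior points. If there is no recurrent trajectory, the trajectories issuing from the zeros cut the surface into finitely many half-planes, strips, annuli, and punctured discs. Punctured discs occur only at double poles. Exactly $k-2$ half-planes abut a pole of order $k\ge3$, and consecutive ones are separated by strips or by a single trajectory.

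\begin{proof}[Proof of Proposition~\ref{prop:halfplanes}]
For $(y,\gamma)\in\Y$ and $E=E_\gamma$ we have $P=(z-\gamma)^2q(z)$, where $q(z)=z^2+(4y+2\gamma)z+16\gamma^{-2}$ has distinct roots $\alpha,\beta$ and $q(\gamma)=\mu^2$. The surface of $\sqrt q$ has genus zero and $\dd h$ has real residues. So $\re\int_\alpha^z\dd h$ is single-valued on that surface. It changes sign between the sheets and hence vanishes at $\beta$. Therefore
\[
g:=|\re\Phi|,\qquad\Phi:=2\int_\alpha^\gamma\dd h,
\]
is a well-defined continuous function on $\Y$, and $K=\{g=0\}$. If $\mu=0$ then $\gamma\in\{\alpha,\beta\}$, so $g=0$.

The derivative of $P(z;y,\kappa,E_\gamma)$ with respect to $y$ along $\Y$ is $4z^3+8yz^2+2z\,\dd E_\gamma/\dd y$. It vanishes at $z=\gamma$, so it equals $2z(z-\gamma)q'(z)$. Hence
\[
\frac{\dd\Phi}{\dd y}=\int_\alpha^\gamma\frac{q'(z)}{2\sqrt{q(z)}}\,\dd z=\mu .
\]
Thus $g$ is constant on trajectories, vanishes on those issuing from zeros, and is not constant on any open set. This excludes recurrent trajectories. It also excludes strips and annuli, on both sides of which $\re\Phi$ would have to vanish. Finally,
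\begin{equation}
\mu^2\sim-\tfrac43y^2\ \text{ at }\infty_\gO,\qquad \mu^2\sim4y^2\ \text{ at the other three punctures},
\label{eq:mu-infty}
\end{equation}
so the four poles of $\mu^2\,\dd y^2$ have order six. Only half-planes remain, and $g>0$ on each of them.
\end{proof}

\section{Asymptotic analysis on the exterior domains}
\label{sec:exterior}

\begin{proof}[Proof of Theorem~\ref{thm:exterior}]
With $V:=(U_\zeta-4)/(2U)-\frac12U-y$, equation \eqref{p4} takes its usual polynomial form
\[
U_\zeta=U(U+2V+2y)+4,\qquad V_\zeta=-V(V+2U+2y)+2\kappa-2.
\]
The right-hand side vanishes at $\mathbf w_0:=(\gamma,-2/\gamma-\frac12\gamma-y)$, where $\gamma=U_{0,\F}(y;\kappa)$. Its Jacobian matrix $\mathbf J$ there is traceless with $\mathbf J^2=\mu^2\mathbb I$. So $\mathbf v:=(U,V)-\mathbf w_0$ satisfies
\begin{equation}
\epsilon\,\mathbf v'=\mathbf J\mathbf v+\bo(|\mathbf v|^2)-\epsilon\,\mathbf w_0',\qquad {}'=\dd/\dd y.
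\label{eq:v}
\end{equation}
Since $U$ and $\gamma$ are odd with the same leading term, $U/\gamma=1+\bo(y^{-2})$ for fixed $T$. Hence $\mathbf v$ is analytic and vanishes at $y=\infty$.

Take two consecutive half-planes of $S_\F(\kappa_\infty)$ and the ray between them, regarded as a subset of $\Ext_\F(\kappa_\infty)$. A primitive $\Phi$ of $\mu(y;\kappa_\infty)\,\dd y$ maps this set onto the plane slit along the closed negative imaginary axis. Fix $|\theta|<\frac12\pi$ and $c_0>0$. The lines
\[
L_c:\quad\Phi=\ee^{\ii\theta}(t+\ii c),\quad t\in\mathbb R,\qquad c\ge c_0,
\]
miss the slit. Their union $D$, with $\infty$ added, is compact in $\Ext_\F(\kappa_\infty)\cup\{\infty\}$. Let $\Pi_\pm:=\frac12(\mathbb I\pm\mathbf J/\mu)$ be the spectral projections of $\mathbf J$. For $\kappa$ near $\kappa_\infty$, the functions $1/\mu$, $\mathbf w_0'$, $\Pi_\pm$, $\Pi_\pm'$ are analytic on this compact set and continuous in $\kappa$. So they are uniformly bounded on $D$. Likewise $\mu(y;\kappa)/\mu(y;\kappa_\infty)\to1$ uniformly on $D$.

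Let $M(c):=\sup_{L_c}|\mathbf v|$. For fixed $T$, $|\mathbf v|$ is a continuous map from $D$ to $[0,\infty]$ that tends to $0$ at infinity. So $M:[c_0,\infty)\to[0,\infty]$ is continuous, and $M(c)\to0$ as $c\to\infty$. Suppose that $M(c)\le1$. By \eqref{eq:v}, the vectors $\mathbf v_\pm:=\Pi_\pm\mathbf v$ satisfy on $L_c$
\[
\frac\epsilon2\frac{\dd}{\dd t}|\mathbf v_\pm|^2=\pm(\cos\theta+o(1))\,|\mathbf v_\pm|^2+\bo\big(M(c)^2+\epsilon\big)\,|\mathbf v_\pm|.
\]
Each of $|\mathbf v_\pm|$ attains its maximum on $L_c$, and there the left-hand side vanishes. Thus, for large $T$ and with $C\ge1$ independent of $c$,
\[
M(c)\le1\quad\Longrightarrow\quad M(c)\le C\big(M(c)^2+\epsilon\big).
\]
If $\epsilon<1/(4C^2)$, this rules out the value $M(c)=2C\epsilon$. By continuity, $|\mathbf v|<2C\epsilon$ on all of $D$.

As the ray, $\theta$, and $c_0$ vary, the interiors of the sets $D$ cover $\Ext_\F(\kappa_\infty)$. The eight sets with $\theta=\pm\frac14\pi$ and $c_0=1$ cover a neighborhood of infinity. So finitely many sets $D$ cover any closed subset, and $\mathbf v=\bo(\epsilon)$ there. The Schwarz Lemma at $y=\infty$ improves this to $\bo(\epsilon/(1+|y|))$.
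\end{proof}

\section{Isomonodromy theory and the Boutroux conditions}
\label{sec:monodromy}

\subsection{The Lax pair}
Put $p:=U_\zeta-U^2-2yU$, and let $b\not\equiv0$ solve $b_\zeta=-(U+2y)b$. As $u$ is odd with integer residues, $b$ is single-valued, and $b(-y)=\sigma b(y)$ with $\sigma=\pm1$. In our variables the Lax pair of Jimbo and Miwa \cite{JM} is
\begin{equation}
\epsilon\frac{\partial\psi}{\partial z}=\frac1{4z}\mathbf M\psi,\qquad\epsilon\frac{\partial\psi}{\partial y}=\mathbf N\psi,
\label{eq:Lax}
\end{equation}
where
\[
\mathbf M:=\begin{pmatrix}z^2+2yz+p&b(z-U)\\ b^{-1}\left[(8\kappa-2p)z+(p^2-16)/U\right]&-(z^2+2yz+p)\end{pmatrix},\qquad
\mathbf N:=\frac12\begin{pmatrix}z&b\\ b^{-1}(8\kappa-2p)&-z\end{pmatrix}.
\]
Its compatibility condition is $p_\zeta=(p^2-16)/(2U)+(4\kappa-p)U$, which is \eqref{p4}. Expanding the determinant, and setting $z=U$ to identify the linear coefficient, gives
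\begin{equation}
-\det\mathbf M=P(z;y,\kappa,H+2\epsilon U).
\label{eq:det}
\end{equation}

Let $z$ range over the surface of $\log z$, and $y$ over the complement of the zeros and poles of $U$. Put $\vartheta:=\frac18z^2+\frac12yz+\kappa\log z$. We use the basic fact of isomonodromy theory \cite{JM}, \cite[Section 5.1]{FIKN}: for each $k\in\mathbb Z$, the $z$-equation has a unique solution with
\begin{equation}
\psi_k=\begin{cases}\ee^{T\vartheta}\,(\mathbf e_1+\bo(z^{-1})),&k\text{ odd},\\ \ee^{-T\vartheta}\,(\mathbf e_2+\bo(z^{-1})),&k\text{ even},\end{cases}
\qquad z\to\infty,\quad|\arg z-\tfrac12k\pi|<\tfrac34\pi
\label{eq:canonical}
\end{equation}
(for fixed $T$), and $\psi_k$ is single-valued in $y$ and also solves the $y$-equation.

Both matrices are traceless, so determinants of simultaneous solutions are constant. By \eqref{eq:canonical}, $\det(\psi_{k+1},\psi_k)=\det(\psi_{k-1},\psi_k)=\pm1$. Hence $\psi_{k+1}=\psi_{k-1}+s_k\psi_k$ with constants $s_k$.

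The exponents at $z=0$ are $\pm T$, and the $y$-equation is regular at $z=0$. So there is a simultaneous solution $\psi_*$, unique up to a factor, that tends to zero as $z\to0$. It is $z^T$ times an entire vector function that is nonzero at $z=0$.

\subsection{Finiteness of the monodromy data}
\begin{lemma}
The solutions $\psi_k$, $k\in\mathbb Z\cup\{*\}$, can be multiplied by nonzero constants so that, for each pair $j,k$, the number $\det(\psi_j,\psi_k)$ takes only finitely many values as $(m,n)$ varies.
\label{lem:finite}
\end{lemma}

\begin{proof}
Since $U$ is odd and $p$ is even, the formula
\[
(\mathcal S\psi)(z,y):=\operatorname{diag}(1,-\sigma)\,\psi(\ee^{-\ii\pi}z,-y)
\]
defines an operator on the two-dimensional space of solutions of \eqref{eq:Lax}. By \eqref{eq:canonical}, $\mathcal S\psi_k=\lambda_k\psi_{k+2}$ with $\lambda_k=\pm\ee^{\pm\ii\pi T\kappa}$. Also $\mathcal S\psi_*=\lambda_*\psi_*$ with $\lambda_*^2=\ee^{-2\pi\ii T}$. All these multipliers are twelfth roots of unity. In the basis $\psi_0,\psi_1$,
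\[
\mathcal S=\begin{pmatrix}\lambda_0&\lambda_1s_2\\ \lambda_0s_1&\lambda_1(1+s_1s_2)\end{pmatrix}.
\]
Its trace is $\lambda_*+\lambda_0\lambda_1/\lambda_*$, so $s_1s_2$ takes finitely many values.

Multiply $\psi_k$ by $t$ for even $k$ and by $t^{-1}$ for odd $k$. This replaces $(s_1,s_2)$ by $(t^2s_1,t^{-2}s_2)$ and preserves $\det(\psi_0,\psi_1)$. So we may assume that $s_1=1$, or $s_2=1$, or $s_1=s_2=0$. Then the matrix $\mathcal S$ lies in a finite set, and so does the coordinate vector of each $\psi_k$, $k\in\mathbb Z$.

In the first two cases $\mathcal S$ is not scalar, so $\psi_*$ spans one of at most two eigenlines. In the third case $t$ is still free, and we use it to make $\psi_*$ proportional to $\psi_0$, $\psi_1$, or $\psi_0+\psi_1$. In all cases a multiple of $\psi_*$ has coordinates in a finite set.
\end{proof}

\subsection{Finite monodromy data force the Boutroux conditions}
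We need one more fact about trajectories \cite[Lemma 3.1 and Section 3.5]{BS}, \cite[Section 6]{GMN}. Suppose that a quadratic differential on the sphere has zeros, all simple, and poles, all of order at least two, and that no trajectory has both ends at zeros. Then the three rays from each zero end at poles and cut the sphere into finitely many half-planes and strips. Each boundary line of such a region contains exactly one zero.

\begin{lemma}
Suppose that, along a subsequence, $y_T$, $U(y_T)$, $1/U(y_T)$, and $U_\zeta(y_T)$ have finite limits, and that the limit $P_*$ of the quartics $P_T:=-\det\mathbf M(\cdot,y_T)$ has simple roots. Then, for $P_T$,
\[
\re\oint_{\mathfrak a}\dd h=\bo(\epsilon)\qquad\text{and}\qquad\re\oint_{\mathfrak b}\dd h=\bo(\epsilon).
\]
\label{lem:WKB}
\end{lemma}

\begin{proof}
Normalize $b(y_T)=1$, so that $\mathbf M(\cdot,y_T)$ converges, and scale the $\psi_k$ as in Lemma~\ref{lem:finite}. Write $\dd h$ and $\dd h_*$ for the differentials of $P_T$ and $P_*$. The integrals of $\dd h_*$ between roots form a countable set. So we can fix $\theta\in(0,\frac12\pi)$ such that no trajectory $\ee^{-\ii\theta}\dd h_*\in\mathbb R$ has both ends at roots. We lift the resulting half-planes and strips to the surface of $\log z$; only finitely many lifts will be used.

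An end of a trajectory that is not at a root either tends to $\infty$ with $\arg z\to\frac12(\theta+k\pi)$, or spirals into $0$, in which case we put $k=*$. In both cases $\psi_k\to0$ at that end, and we label the end by $k$.

\emph{Growth along a trajectory.}
Fix a trajectory $L$ inside a half-plane or strip, running from the end $j$ to the end $k$, with parameter $t\in\mathbb R$ such that $\dd h_*/\dd t=\ee^{\ii\theta}$. It stays away from the roots. So $\re(\dd h/\dd t)\ge\frac12\cos\theta$ on $L$ for large $T$. The spherical speed of $L$ is bounded and integrable: it decays exponentially at $0$ and like $|t|^{-3/2}$ at $\infty$.

The projections $\Pi_\pm:=\frac12(\mathbb I\pm\mathbf M/\sqrt{P_T})$ are analytic away from the roots, including at $0$ and $\infty$, and they converge as $T\to\infty$. Hence $\|\dd\Pi_\pm/\dd t\|\le r(t)$ with $r$ bounded, integrable, and independent of $T$. The components $\psi^\pm:=\Pi_\pm\psi_j$ therefore satisfy, where they are nonzero,
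\begin{equation}
\left|\frac{\dd}{\dd t}\big(\log|\psi^\pm|\mp T\re h\big)\right|\le r(t)\frac{|\psi_j|}{|\psi^\pm|}.
\label{eq:cone}
\end{equation}
Fix $\delta\in(0,\frac12)$. For large $T$, \eqref{eq:cone} shows that the ratio $|\psi^-|/|\psi^+|$ is strictly decreasing whenever it equals $\delta$, and that $|\psi^-|$ is decreasing whenever the ratio is at least $\delta$. If the ratio were at least $\delta$ at some point, it would be so at all earlier points, and $\psi_j$ could not tend to zero as $t\to-\infty$. So $|\psi^-|<\delta|\psi^+|$ on $L$. Integrating \eqref{eq:cone}, we find that $|\psi_j|\ee^{-T\re h}$ varies on $L$ by a bounded factor.

Reversing the direction gives the same conclusion for $|\psi_k|\ee^{T\re h}$. Since $\delta$ is arbitrary, at a fixed point of $L$ the directions of $\psi_j$ and $\psi_k$ tend to the two different eigenlines of the limiting matrix. At that point,
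\begin{equation}
|\det(\psi_j,\psi_k)|\asymp|\psi_j|\,|\psi_k|.
\label{eq:transverse}
\end{equation}

\emph{The three rays at a root.}
Let $\ell$ be a ray from a root $\alpha$ of $P_*$ to the end $k$, and let $\alpha_T$ be the root of $P_T$ near $\alpha$. On the two regions adjacent to $\ell$, outside small discs about the roots, put $h_\ell(z):=\int_{\alpha_T}^z\dd h$, with the sign for which $\re h_\ell\to+\infty$ along $\ell$. Near the end $k$, $h_\ell$ equals $\pm\vartheta$ or $-\log z$, plus a constant, plus $o(1)$. So for fixed $T$ the limit
\[
N(\ell):=\lim|\psi_k|\,\ee^{T\re h_\ell}\in(0,\infty)
\]
at the end $k$ exists, and it is the same along all trajectories of these two regions.

Let $\ell'$ be another ray from $\alpha$, ending at $j$. In the region between $\ell$ and $\ell'$ we have $h_{\ell'}=-h_\ell$. Applying the growth estimate and \eqref{eq:transverse} to a trajectory of this region gives
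\[
N(\ell)N(\ell')\asymp|\det(\psi_j,\psi_k)|.
\]
In particular the determinant is nonzero, so it is $\asymp1$ by Lemma~\ref{lem:finite}. This holds for all three pairs of rays from $\alpha$. Therefore $N(\ell)\asymp1$ for each ray.

\emph{Crossing a strip.}
Suppose that the roots $\alpha$ and $\beta$ lie on opposite sides of a strip. Let $\ell_\alpha,\ell_\beta$ be their rays toward one end of the strip. Then
\[
T\left|\re\int_{\alpha_T}^{\beta_T}\dd h\right|=\left|\log\frac{N(\ell_\alpha)}{N(\ell_\beta)}\right|=\bo(1),
\]
where the path crosses the strip. The closures of the regions tile the connected set $\mathbb C\setminus\{0\}$, so such paths connect all four roots, and three of them form a tree. The preimage of this tree carries the homology of the elliptic curve. Since the residues of $\dd h$ are real, the lemma follows.
\end{proof}

\section{Asymptotic analysis in the Boutroux domains}
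\label{sec:interior}

\subsection{The regularized energy}
Define
\[
\Ht:=H+2\epsilon\frac{U_\zeta\overline U}{1+|U|^2},\qquad U^\#:=\frac{|U_\zeta|}{1+|U|^2},\qquad\text{so that}\qquad|\Ht-H|=2\epsilon|U|\,U^\#.
\]

\begin{lemma}
$\Ht$ extends continuously to $\mathbb C$. On each disc, $\Ht$, its Lipschitz constant in $y$, and $U^\#$ are bounded independently of $T$.
\label{lem:energy}
\end{lemma}

\begin{proof}
Work in a disc centered at $0$, away from the finitely many zeros and poles of $U$. Put $G:=H+2\epsilon U_\zeta/U$. Differentiation using \eqref{eq:scaled} gives
\[
\frac{\dd H}{\dd y}=-2U^2-4yU,\qquad\frac{\dd G}{\dd y}=-\frac{2H}U-\frac{32}{U^2}.
\]
Since $\Ht=(H+|U|^2G)/(1+|U|^2)$, it follows that
\[
|\nabla\Ht|\le C\big(1+X+(U^\#)^2\big),\qquad X:=\frac{|HU|}{1+|U|^2}\le|\Ht|+2\epsilon U^\#.
\]
The first equation of \eqref{eq:scaled} gives $(U^\#)^2\le C+2X$. Hence $(U^\#)^2$, $X$, and $|\nabla\Ht|$ are all at most $C(1+|\Ht|)$. Thus $\log(1+|\Ht|)$ is uniformly Lipschitz, and $\Ht$ extends continuously. Finally, $\Ht$ is odd, so $\Ht(0)=0$, and the bounds follow.
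\end{proof}

\subsection{Identification of the energy}
\begin{lemma}
Suppose that $y_T\to y_*$ and $\Ht(y_T)\to E_*$ along a subsequence, and that $P_*:=P(\cdot\,;y_*,\kappa_\infty,E_*)$ has simple roots. Then the following hold along a further subsequence.
\begin{enumerate}
\item $U(y_T+\epsilon\zeta)$ converges, locally uniformly in the spherical metric, to a translate of the elliptic function belonging to $P_*$.
\item $E(y;\kappa)$ exists and is smooth near $(y_*,\kappa_\infty)$, with $E(y_*;\kappa_\infty)=E_*$, and $\Ht(y_T)=E(y_T;\kappa)+\bo(\epsilon)$.
\end{enumerate}
\label{lem:local}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy} and Marty's Theorem, a subsequence of $U(y_T+\epsilon\zeta)$ has a spherical limit $\varphi(\zeta)$. If $\varphi\equiv\infty$, then $U^\#\to0$. But \eqref{eq:scaled} and $H=\bo(1+|U|)$ would then give $U^\#\to1$. So $\varphi$ is meromorphic. Where it is finite, $H\to E_*$, so $\varphi$ solves \eqref{eq:model} for $P_*$. This proves (1).

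Choose $\zeta_1$ with $\varphi(\zeta_1)\ne0,\infty$, and apply Lemma~\ref{lem:WKB} at $y_T+\epsilon\zeta_1$. By \eqref{eq:det} and Lemma~\ref{lem:energy}, the coefficients of the quartic there differ from those of $P(\cdot\,;y_T,\kappa,\Ht(y_T))$ by $\bo(\epsilon)$. So the latter satisfies \eqref{eq:Boutroux} up to $\bo(\epsilon)$, and $E_*$ is a Boutroux value. The $E$-derivatives of the two periods of $\dd h$ are $\frac14Z_{\mathfrak a}$ and $\frac14Z_{\mathfrak b}$, which are linearly independent over $\mathbb R$. So \eqref{eq:Boutroux} has nonzero Jacobian with respect to $(\re E,\im E)$, and the Implicit Function Theorem gives (2).
\end{proof}

\begin{lemma}
Let $E_\infty$ be a locally uniform limit of $\Ht$ along a subsequence. If $y_0\notin\Ext_\F(\kappa_\infty)\cup\Gamma(\kappa_\infty)$, then $P(\cdot\,;y_0,\kappa_\infty,E_\infty(y_0))$ has simple roots.
\label{lem:nondegenerate}
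\end{lemma}

\begin{proof}
Write $P_y:=P(\cdot\,;y,\kappa_\infty,E_\infty(y))$, and suppose that $P_{y_0}$ has a multiple root $\gamma_0$. As $y_0\notin\Gamma$, the point $(y_0,\gamma_0)$ lies in a half-plane $\Omega$ of $\Y\setminus K$. The set
\[
\Omega':=\{(y,\gamma)\in\Omega:E_\infty(y)=E_\gamma\}
\]
is nonempty and closed in $\Omega$.

It is also open. Indeed, let $(y,\gamma)\in\Omega'$. Then $E_\infty(y)$ is not a Boutroux value. Since the Boutroux condition is closed, neither is $E_\infty(y')$ for $y'$ near $y$. By Lemma~\ref{lem:local}, $P_{y'}$ has a multiple root. This root is close to $\gamma$, the only multiple root of $P_y$. As $y$ is a local coordinate on $\Omega$, the set $\Omega'$ contains a neighborhood of $(y,\gamma)$.

Hence $\Omega'=\Omega$. For large $|y|$, Theorem~\ref{thm:exterior} and Cauchy's estimates let us pass to the limit in \eqref{eq:scaled}, and they show that the multiple root of $P_y$ is $U_{0,\F}(y;\kappa_\infty)$. So $\Omega$ abuts $\infty_\F$, and $y_0\in\Ext_\F(\kappa_\infty)$. This is a contradiction.
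\end{proof}

\subsection{Asymptotic formul\ae\ for the rational solutions}
\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Let $\mathcal C\subset\B$ be compact. By Lemma~\ref{lem:energy} and the Arzel\`a-Ascoli Theorem, every subsequence of $\Ht$ has a locally uniformly convergent subsequence. By Proposition~\ref{prop:shape} and Lemma~\ref{lem:nondegenerate}, the limiting quartics have simple roots on $\B$. So every sequence $y_T\in\mathcal C$ has a subsequence to which Lemma~\ref{lem:local} applies. It follows that, for large $T$, $E(y_0;\kappa)$ exists and is smooth near $\mathcal C$, its quartics stay in a compact set of quartics with simple roots, and
\begin{equation}
\Ht(y_0)=E(y_0;\kappa)+\bo(\epsilon)\quad\text{uniformly for }y_0\in\mathcal C.
\label{eq:energy-estimate}
\end{equation}

Let $y_1,y_2,\dots$ be the zeros of $U$ at which $U_\zeta=4$; by \eqref{eq:scaled}, $U_\zeta=-4$ at the others. Put $\zeta_i:=T(y_i-y_0)$. On the simply connected domain $\B$, let $R(y_0):=|Z_{\mathfrak a}|+|Z_{\mathfrak b}|$, computed at $\kappa_\infty$ with a continuous basis. Part (1) of Lemma~\ref{lem:local} and Hurwitz's Theorem show in the same way that, for large $T$ and every $y_0\in\mathcal C$, some $|\zeta_i|$ is less than $R(y_0)$.

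\emph{The approximation with phase $\zeta_i$.}
Fix $y_0\in\mathcal C$ and any $i$ with $|\zeta_i|\le2R(y_0)$, and let $\zeta$ be bounded. By \eqref{eq:scaled}, Lemma~\ref{lem:energy}, and \eqref{eq:energy-estimate}, $U=U(y_0+\epsilon\zeta)$ satisfies
\[
U_{\zeta\zeta}=\tfrac12P'(U;y_0,\kappa,E(y_0;\kappa))+\bo(\epsilon)
\]
as long as it stays bounded. The function $f_i:=f(\zeta-\zeta_i)$ solves the unperturbed equation with the same data at $\zeta_i$. Gronwall's inequality, along paths of bounded length, gives $(U,U_\zeta)=(f_i,f_i')+\bo(\epsilon)$ outside the discs of a small fixed radius $\delta$ about the poles of $f_i$.

On the boundary of such a disc, $|U|$ is of order $1/\delta$. Since $U^\#$ is bounded, $|U|\ge1$ throughout the disc if $\delta$ is small enough. Then $1/U-1/f_i$ is analytic in the disc, and it is $\bo(\epsilon)$ by the maximum principle. So the spherical distance between $U$ and $f_i$ is $\bo(\epsilon)$ for all bounded $\zeta$. This is the required estimate with $\zeta_0=\zeta_i$.

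\emph{A smooth phase.}
The estimate for $(U,U_\zeta)$ also shows that the points $\zeta_i$ with $|\zeta_i|\le2R(y_0)$ lie within $\bo(\epsilon)$ of one another on the torus $\mathbb C/\Lambda(y_0;\kappa)$. Take their mean on the torus with weights $\omega(|\zeta_i|/R(y_0))$, where $\omega\ge0$ is smooth, equal to $1$ on $[0,1]$, and $0$ on $[2,\infty)$. This mean is smooth in $y_0$, and its definition does not involve $\mathcal C$.

The mean is thus defined on closed topological discs that exhaust $\B$ as $T\to\infty$. On these discs, lift it to a smooth complex-valued function and cut it off near the boundary. This gives a smooth function $\zeta_0$ on $\mathbb C$. On $\mathcal C$, for large $T$, we have $\zeta_0=\zeta_i+\bo(\epsilon)$ modulo $\Lambda$. Since $f$ has bounded spherical derivative, the estimate holds with this $\zeta_0$. Adding $\epsilon\overline{y_0}$ to $\zeta_0$ does not affect the estimate, so $\zeta_0$ may be taken to be nonanalytic.
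\end{proof}

\appendix

\section{Shape of the domains: Proof of Proposition~\ref{prop:shape}}
\label{app:shape}

By Proposition~\ref{prop:unique}, and because $P$ has at most one multiple root, \emph{the projection $K\to\Gamma$ is injective}. So $\Gamma$ is a plane graph homeomorphic to $K$, and each of its edges has a vertex as an endpoint. The maps $(y,\gamma)\mapsto(-y,-\gamma)$ and $(y,\gamma)\mapsto(\overline y,\overline\gamma)$ preserve $K$. Hence $\Gamma$ is symmetric in both axes, $0\notin\Gamma$, and a real point of $\Gamma$ has real $\gamma$. The map $(y,\gamma,\kappa)\mapsto(\ii y,\ii\gamma,-\kappa)$ transfers statements from the real to the imaginary axis. We assume $|\kappa|<1$ until the last step.

\subsection{Vertices}
We have $Q_\gamma=2\gamma\mu^2$. Where $\mu=0$, $Q_{\gamma\gamma}=\gamma P'''(\gamma)\ne0$. So the zeros of $\mu^2$ are simple, and they are the ramification points of $y$, each of degree two. By \eqref{eq:mu-infty} there are eight. They are triple zeros of $\mu^2\,\dd y^2$, so five edges leave each vertex of $\Gamma$ at equal angles. The projection doubles angles there. Hence \emph{a half-plane occupies an angle $\frac45\pi$ at each vertex on its boundary, and its boundary skips exactly one edge}.

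With $\gamma^2=4r$, the equations $\mu=Q=0$ become
\[
4y\gamma=-3\gamma^2-16\gamma^{-2},\qquad 3r+6r^{-1}-r^{-3}=8\kappa.
\]
The function of $r$ on the left has derivative $3(1-r^{-2})^2$ and maps each half-line onto $\mathbb R$. So there are two real vertices $\pm A$ and two imaginary ones $\pm A'$. The remaining four are $\pm B,\pm\overline B$.

\subsection{The axes}
Up to sign, the real points of $\Y$ form the two arcs
\[
\gamma=-t,\qquad y=y_\pm(t):=t\pm\frac{\sqrt{t^4-8\kappa t^2+16}}{2t},\qquad t>0.
\]
The arc $y_+$ runs from the puncture $\gamma\sim-2/y$ to $\infty_\gO$. By \eqref{eq:mu-infty}, $\mu^2$ changes sign on it, so it contains the only real vertex with $\gamma<0$. Call its projection $A>0$. After the vertex, $\mu^2<0$, so this part lies in $K$ and projects onto $[A,\infty)$. Before the vertex, $\mu^2>0$, so $g>0$.

On the arc $y_-$ we have $\mu^2>0$. So $\re\Phi$ is strictly monotone and unbounded in both directions, and $K$ crosses this arc once, at a right angle. By injectivity, $\Gamma$ meets the positive real axis in $[A,\infty)$ and one point $e\in(0,A)$. Likewise it meets the positive imaginary axis in a ray from $A'$ and one point $e'$ below $A'$. The four rays on the axes are those at $\infty_\gO$. By \eqref{eq:mu-infty}, each of the other three punctures has one ray in each diagonal direction.

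\begin{figure}[h]
\begin{tikzpicture}[scale=0.85]
\draw[gray] (0,0)--(3,0);
\draw[gray] (0,0)--(0,3);
\draw[thick] (3,0)--(4.8,0) (0,3)--(0,4.8);
\draw[thick] (1,0)--(1.1,1.1)--(0,1) (3,0)--(1.1,1.1)--(0,3) (1.1,1.1)--(3.8,3.8);
\draw[thick] (3,0) to[out=72,in=232] (4.4,2.4);
\draw[thick] (0,3) to[out=18,in=218] (2.4,4.4);
\fill (3,0) circle (2pt) (0,3) circle (2pt) (1.1,1.1) circle (2pt);
\node[below] at (1,0) {$e$};
\node[left] at (0,1) {$e'$};
\node[below] at (3,0) {$A$};
\node[left] at (0,3) {$A'$};
\node at (1.65,1.15) {$B$};
\node at (2.4,0.7) {$\ell_2$};
\node at (3.85,1) {$\ell_1$};
\node at (0.75,2.4) {$\ell_2'$};
\node at (0.9,3.85) {$\ell_1'$};
\node[above right] at (4.3,2.3) {$\infty_1$};
\node[above right] at (3.7,3.7) {$\infty_2$};
\node[above right] at (2.3,4.3) {$\infty_3$};
\end{tikzpicture}
\caption{Schematic picture of $\Gamma$ in the first quadrant.}
\label{fig:Gamma}
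\end{figure}

\subsection{The first quadrant}
No edge is a loop that encloses no other vertex. Otherwise the branch of $\gamma$ belonging to the edge would extend over the inside of the loop, and $\re\Phi$ would be a nonconstant harmonic function with zero boundary values.

The arcs of $\Gamma$ in the open first quadrant have five ends at $B$ and nine on the boundary. In cyclic order the latter are
\[
e,\ \ell_2,\ \ell_1,\ \infty_1,\ \infty_2,\ \infty_3,\ \ell_1',\ \ell_2',\ e',
\]
where $\ell_k$ leaves $A$ at the angle $\frac25k\pi$ to the ray $[A,\infty)$, and $\ell_k'$ is its analogue at $A'$. Five of the nine ends are joined to $B$. The other four are joined in pairs by two disjoint chords.

On the side of a chord away from $B$ there can be no ends except those of the other chord. So at least one chord has no ends on that side, and it joins neighbors in the list. Such a chord must have an end at $A$ or $A'$, since every edge has a vertex. It cannot be $\ell_2\ell_1$ or $e\ell_2$, since the former, or the latter with its mirror image, would be a forbidden loop. The same holds at $A'$. So this chord is $\ell_1\infty_1$ or $\infty_3\ell_1'$.

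If the other chord surrounded it, that chord would be $\ell_2\infty_2$ or $\infty_2\ell_2'$. But $\ell_2$ and $[A,\infty)$ bound the same half-plane, so $\ell_2$ cannot run to a puncture other than $\infty_\gO$. The same is true of $\ell_2'$. Hence the chords are $\ell_1\infty_1$ and $\infty_3\ell_1'$, and $B$ is joined to $e$, $A$, $\infty_2$, $A'$, and $e'$, as in Figure~\ref{fig:Gamma}. The bounded faces of $\Gamma$ are a quadrilateral and four triangles.

\subsection{The exterior domains}
We follow the boundaries of the half-planes, skipping one edge at each vertex. The boundary that contains $[A,\infty)$ and $\ell_2$ runs through $A$, $B$, $A'$ and then up the imaginary axis. So $\partial S_\gO$ projects onto the Jordan curve through all eight vertices.

The two boundaries that contain the ray $B\infty_2$ run through $B,e,\overline B$ and through $B,e',-\overline B$, and then out to infinity. So the rays from $\pm B,\pm\overline B$ belong to one puncture, and the boundary of the corresponding domain projects onto the boundary of the quadrilateral. The half-plane bounded by $\ell_1$ and its mirror image contains the first part of the arc $y_+$. So $\infty_1$ is the puncture $\gamma\sim-2/y$, and by rotation $\infty_3$ is the puncture $\gamma\sim2/y$. Therefore $\infty_2$ is $\infty_\gH$.

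In both cases $S_\F\cup\{\infty_\F\}$ is a disc in which $y$ has one simple pole, and its boundary is mapped homeomorphically onto a Jordan curve. The curve is traversed clockwise, because the half-planes lie on its outer side. By the argument principle, $y$ takes each exterior value once and no interior value. This proves parts (1) and (2) for $|\kappa|<1$.

\subsection{The case $|\kappa|>1$}
We use the symmetric form of the equation \cite{NY}. Put
\[
w_0:=\gamma,\quad w_1:=-y-\frac\gamma2-\frac2\gamma,\quad w_2:=-y-\frac\gamma2+\frac2\gamma,\qquad(a_0,a_1,a_2):=(4,\,2\kappa-2,\,-2\kappa-2).
\]
With indices modulo $3$, the curve $\Y$ and the function $\mu^2$ are given by
\[
w_i(w_{i+1}-w_{i+2})+a_i=0,\qquad\sum_iw_i=-2y,\qquad\mu^2=\sum_i\left(w_i^2-2w_iw_{i+1}\right).
\]
Eliminating $w_{i+1}$ and $w_{i+2}$ gives $Q(w_i/c_i,y/c_i;\kappa_i)=0$, where $c_i:=\frac12|a_i|^{1/2}$ and $\kappa_i:=(a_{i+1}-a_{i+2})/|a_i|$. So $(y,\gamma)\mapsto(y/c_i,w_i/c_i)$ is an isomorphism $\Y(\kappa)\to\Y(\kappa_i)$ that multiplies $\mu^2\,\dd y^2$ by a positive constant. It therefore preserves $K$ and the half-planes.

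Take $i=2$ if $\kappa>1$ and $i=1$ if $\kappa<-1$. Then $c_i^2=\frac12(1\pm\kappa)$ and $\kappa_i=I^\pm(\kappa)$. Also $w_i\sim-2y$ at $\infty_\gH$ and $w_i\sim-\frac23y$ at $\infty_\gO$, so these punctures correspond. This proves part (3), and with it parts (1) and (2) for $|\kappa|>1$. \qed

\end{document}
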